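\documentclass[11pt]{article}
\usepackage[paper=a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Alg}{\ensuremath{\mathtt{Alg}}}
\newcommand{\GreedyAlg}{\ensuremath{\mathtt{Greedy}}}
\newcommand{\SeedAlg}{\ensuremath{\mathtt{Seed}}}
\newcommand{\SearchAlg}{\ensuremath{\mathtt{LS}}}
\newcommand{\Sect}{Sec.}
\newcommand{\Thm}{Thm.}
\newcommand{\Lem}{Lem.}
\newcommand{\Obs}{Obs.}
\newcommand{\Prop}{Prop.}

\begin{document}

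\title{Truthful Auctions with Bounded Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}
\maketitle

\begin{abstract}
Consider an auction of $m$ items, each available in at least $B$ copies, among
\emph{single-minded} bidders who want at most $k$ items each.
The linear relaxation of the welfare maximization problem has integrality gap
$\Theta(k^{1/B})$, and the gap approaches $1$ once $B \gg \log k$, however
large $m$ is.
Randomized mechanisms are known to achieve these guarantees truthfully.
The known \emph{deterministic} truthful mechanisms either have ratio $k$
regardless of the supply, or need a supply that grows with $m$.

In this paper, we remove the dependence on $m$.
For every $k$ and $B$, we give an efficient deterministic truthful mechanism
with approximation ratio $O(k^{1/B})$, even if the bundles are private.
We then obtain ratio $1 + \epsilon$ from a supply of
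$O(\epsilon^{-2} \log (k / \epsilon))$ copies when the bundles are public, and
from $O(k)$ times that supply when they are private.
On the technical side, our rounding resembles the truthful local search that Emek and
Shpiro developed for barter exchange.
Our search starts from a fractional solution and has to be \emph{loyal} only to
the bidders that this solution serves in full.
It may treat the partially served bidders arbitrarily, because the smallest
improvement in the rounded bid of such a bidder makes her fully served.
\end{abstract}

\thispagestyle{empty}
\end{titlepage}

\setcounter{page}{1}

\section{Introduction}
\label{section:introduction}
Many markets sell a large number of different goods, each in many copies, to
customers who need only a few of them together.
The standard abstraction of such a market is the multi-unit combinatorial
auction with \emph{single-minded} bidders
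\cite{LOS02, MN08, APTT03, BKV05, AGG07}.
Each bidder wants one bundle of items and has a private value for it.
The seller wishes to maximize the total value of the served bidders, while
giving nobody a reason to lie.

Three parameters govern the problem: the number $m$ of items, the largest
bundle size $k$, and the smallest supply $B$ of an item.
If incentives are ignored, then $m$ plays no role.
Rounding the linear relaxation gives an $O(k^{1/B})$-approximation
\cite{Sri99, BKNS12}, and a $(1 + \epsilon)$-approximation once $B$ is
logarithmic in $k$.
The same is true if the mechanism may toss coins, as shown by Archer,
Papadimitriou, Talwar, and Tardos \cite{APTT03} and by Lavi and Swamy
\cite{LS05}.
Their mechanisms are truthful in a probabilistic sense only.

\begin{example*}
A hotel chain auctions its rooms for the coming year.
An item is a night in a given hotel, its supply is the number of rooms, and a
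bidder wants the nights of one stay.
The parameter $k$ is the length of the longest stay, while $m$ grows with every
hotel that joins the chain.
One would not expect the quality of the auction to deteriorate when the chain
expands.
Nor would one want to tell a guest that honest bidding is optimal only on
average over the chain's lottery.
\end{example*}

For deterministic mechanisms, the picture is quite different.
Serving the bidders greedily by value is truthful and has ratio $k$, but it
gains nothing from a large supply.
Briest, Krysta, and V\"{o}cking \cite{BKV05} obtained ratio $O(m^{1/B})$, and
Azar, Gamzu, and Gutner \cite{AGG07} obtained ratio $\frac{e}{e - 1} + \epsilon$
for $B = \Omega(\epsilon^{-2} \log m)$.
To the best of our knowledge, these are the best deterministic bounds.
In particular, when $m \geq k^{B}$, nothing better than $O(k)$ is known, even
for supplies at which a randomized mechanism is almost optimal.
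The obstacle is that the usual rounding procedures are not \emph{monotone}: a
winner who raises her bid changes the fractional solution and may then be
rounded out.

Emek and Shpiro \cite{ES24} met a similar obstacle in barter exchange with
bounded trading cycles, a problem without payments in which the natural
algorithms are based on local search.
They showed that local search becomes truthful if it is \emph{loyal}, meaning
that a served agent is never dropped, and \emph{independent of non-partaking
agents (INPA)}, meaning that an unserved agent has no effect on the run.
Subject to these two conditions, the search may rearrange its solution freely.
They also showed that an INPA algorithm can be concatenated with a second
truthful algorithm.
In the current paper, we use such a concatenation, together with a rounding of
fractional solutions that is loyal in a similar sense, to close the gap between deterministic and randomized auctions with
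bounded bundles.

\subsection{Model and Problem}
\label{section:model}
There are $m$ items and $n$ bidders.
Item $j \in [m]$ has an integral \emph{supply} $c_{j} \geq B \geq 1$.
Bidder $i \in [n]$ has a \emph{bundle} $S_{i} \subseteq [m]$ with
$1 \leq |S_{i}| \leq k$ and a \emph{value} $v_{i} > 0$.
She values a set of items at $v_{i}$ if it contains $S_{i}$ and at $0$
otherwise, and her utility is this amount minus her payment.
We refer to this setting as a \emph{$(k, B)$-auction}.
The value is always private.
The auction has \emph{public bundles} if $S_{i}$ is known to the seller, and
\emph{private bundles} if bidder $i$ may report any bundle of size at most $k$.
The pair $b_{i} = (S_{i}, v_{i})$ submitted by bidder $i$ is her \emph{bid}.

A set $I \subseteq [n]$ is \emph{feasible} if each item $j$ belongs to the
bundles of at most $c_{j}$ of its members.
Its \emph{social welfare} is $v(I) = \sum_{i \in I} v_{i}$.
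A \emph{mechanism} maps each bid vector $b$ to a feasible set of winners, each
of whom receives exactly her reported bundle, and to payments.
All our mechanisms are deterministic.
A mechanism is \emph{truthful} if bidding one's true bundle and value is a
dominant strategy.
It is \emph{efficient} if it runs in time polynomial in the input size.

Our benchmark is the optimum of the linear relaxation,
\[\textstyle
\LP(v)
\, = \,
\max \left\{
\sum_{i} v_{i} x_{i}
\, : \,
x \in [0, 1]^{n}, \;
\sum_{i : j \in S_{i}} x_{i} \leq c_{j} \text{ for every } j \in [m]
\right\} \, ,
\]
which is at least the welfare of any feasible set.
A mechanism has \emph{approximation ratio} $\alpha$ if its welfare is always at
least $\LP(v) / \alpha$.
Throughout, $\epsilon \in (0, 1]$ is a rational number.

\subsection{Our Contribution}
\label{section:contribution}
Our starting point is a greedy mechanism that applies to all supplies.

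\begin{theorem} \label{theorem:greedy}
For every $k, B \geq 1$, the $(k, B)$-auction with private bundles admits an
efficient truthful mechanism with approximation ratio
$\lceil 8 k^{1/B} \rceil$.
If $B \geq 9 (1 + \ln k) / \epsilon^{2}$, then it admits one with approximation
ratio $2 + \epsilon$.
\end{theorem}

This replaces the bound $\min \{ k, O(m^{1/B}) \}$ by $O(k^{1/B})$.
For instance, $\log_{2} k$ copies of each item suffice for a constant ratio.
The selection rule is the exponential price rule of \cite{BKV05, AGG07}.
What is new is that the algorithm has no global stopping condition, and that
its analysis charges each losing bidder over her own range of prices.
Up to a constant factor, the bound cannot be improved against our benchmark, as
the following standard example shows.

\begin{proposition} \label{proposition:gap}
For every $k, B \geq 1$, there is a $(k, B)$-auction in which every feasible set
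has welfare at most $2 e \cdot \LP(v) / k^{1/B}$.
\end{proposition}

A greedy rule of this kind is not expected to be near-optimal.
Indeed, Azar et al.\ \cite{AGG07} proved a lower bound of $4 / 3$ for a natural
family of such rules, and concluded that a deterministic truthful approximation
scheme would need other techniques.
Our main result is such a scheme, with a supply requirement that does not
involve $m$.

\begin{theorem} \label{theorem:public}
There is a constant $C$ such that if
$B \geq C \epsilon^{-2} \log (2 k / \epsilon)$,
then the $(k, B)$-auction with public bundles admits an efficient truthful
mechanism with approximation ratio $1 + \epsilon$.
\end{theorem}

Public bundles with a supply logarithmic in $k$ is the setting of Archer et
al.\ \cite{APTT03}, so \Thm{}~\ref{theorem:public} shows that their guarantee
does not require randomization.
The same algorithm handles private bundles at a larger supply.

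\begin{theorem} \label{theorem:private}
There is a constant $C$ such that if
$B \geq C k \epsilon^{-2} \log (2 k / \epsilon)$,
then the $(k, B)$-auction with private bundles admits an efficient truthful
mechanism with approximation ratio $1 + \epsilon$.
\end{theorem}

We do not know whether the extra factor of $k$ in \Thm{}~\ref{theorem:private}
is needed.
For private bundles and smaller supplies, our best ratio is the $2 + \epsilon$
of \Thm{}~\ref{theorem:greedy}.

\paragraph{Loyalty over Fractional Solutions.}
The algorithm behind \Thm{}\ \ref{theorem:public} and \ref{theorem:private}
rounds the bids to a geometric grid and then works in three stages.
First, an INPA algorithm sells a small fraction of the supply.
This reveals a price scale for every item, which none of the remaining bidders
has affected.
Next, the remaining bidders are served fractionally by a program in which the
supply constraints are replaced by convex penalties at these scales.
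A partially served bidder does affect this program, so it is not INPA.
However, we show that she moves the price of her own bundle by less than one
grid step.
Hence, \emph{any} improvement of her rounded bid makes her fully served.
Finally, a local search makes the solution integral.
It need not be monotone in any sense, provided that it is loyal to the fully
served bidders and ignores the unserved ones.

\subsection{Paper's Organization}
\Sect{}~\ref{section:preliminaries} reduces truthfulness to monotonicity and
introduces the bid grid.
Our two sufficient conditions for monotonicity appear in \Sect{}\
\ref{section:local-search} and \ref{section:concatenation}.
\Thm{}~\ref{theorem:greedy} is proved in \Sect{}~\ref{section:greedy}, \Thm{}\
\ref{theorem:public} and \ref{theorem:private} in \Sect{}~\ref{section:scheme},
and \Prop{}~\ref{proposition:gap} in \Sect{}~\ref{section:gap}.
Further related work is discussed in \Sect{}~\ref{section:related-work}, and the
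computation of payments is deferred to Appendix~\ref{appendix:payments}.

\section{Preliminaries}
\label{section:preliminaries}
If $B \geq n$, then every bidder can be served for free, so we assume that
$B < n$.
Supplies above $n$ can be reduced to $n$ without changing the feasible sets or
$\LP(v)$, so we also assume that $B \leq c_{j} \leq n$ for every item $j$.

\paragraph{Monotone Algorithms.}
A bid $(S', v')$ \emph{dominates} a bid $(S, v)$ if $S' \subseteq S$ and
$v' \geq v$.
With public bundles, only the case $S' = S$ arises.
An \emph{algorithm} \Alg{} maps each bid vector $b$ to a feasible set
$\Alg(b)$.
It is \emph{monotone} if a winner who switches to a dominating bid remains a
winner, the other bids being fixed.
The \emph{critical value} of bidder $i$ for bundle $S$ is the infimum of the
values $v$ for which the bid $(S, v)$ wins.
The following observation is due to Lehmann, O'Callaghan, and Shoham
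\cite{LOS02}.

\begin{observation} \label{observation:monotone}
A monotone algorithm becomes a truthful mechanism if each winner pays the
critical value of her reported bundle and each loser pays nothing.
\end{observation}
\begin{proof}
Fix the other bids and let $\pi(S)$ be the critical value for $S$.
By monotonicity, $(S, v)$ wins if $v > \pi(S)$, and
$\pi(S) \leq \pi(S')$ whenever $S \subseteq S'$.
A truthful bid $(S, v)$ therefore yields utility $\max \{ 0, v - \pi(S) \}$.
A losing bid yields $0$.
A winning bid for $S'$ yields $v - \pi(S') \leq v - \pi(S)$ if
$S \subseteq S'$, and at most $0$ otherwise.
\end{proof}

\paragraph{INPA Algorithms.}
Adapting the terminology of \cite{ES24}, we call \Alg{} \emph{independent of
non-partaking agents (INPA)} if $i \notin \Alg(b)$ implies that
$\Alg(b) = \Alg(b_{-i})$, where $b_{-i}$ is the bid vector with bidder $i$
removed.

\paragraph{The Bid Grid.}
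Fix $\gamma \in (0, 1)$ such that $1 / \gamma$ is an integer.
Set $\eta = \gamma$ if the bundles are public and $\eta = \gamma / (k + 1)$ if
they are private, and let $q = 1 + \eta$.
The \emph{rounded bid} associated with $(S, v)$ is $(S, w)$, where
\[
w
\, = \,
\begin{cases}
q^{\lfloor \log_{q} v \rfloor}, & \text{for public bundles} \\
q^{\lfloor \log_{q} v \rfloor - |S|}, & \text{for private bundles.}
\end{cases}
\]
A rounded bid $(S', w')$ \emph{strongly dominates} $(S, w)$ if
$S' \subseteq S$ and $w' \geq q w$.

\begin{observation} \label{observation:grid}
Every rounded value satisfies $e^{-\gamma} v \leq w \leq v$.
Moreover, if one bid dominates another, then their rounded bids are either
equal, or the former strongly dominates the latter.
\end{observation}
\begin{proof}
The ratio $v / w$ is at least $1$.
It is at most $q$ for public bundles and at most $q^{k + 1}$ for private ones,
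and both bounds are at most $e^{\gamma}$.
Passing to a dominating bid cannot decrease the integral exponent that defines
$w$, and it increases this exponent if the bundle shrinks.
\end{proof}

\section{Loyal Local Search over Fractional Solutions}
\label{section:local-search}
In this section, we define the class of algorithms that underlies our
approximation scheme and show that its members are monotone.
All objects below depend on the bids only through the rounded bids.

\begin{definition*}[fractional rule, decisive]
A \emph{fractional rule} maps each vector of rounded bids to a vector $x$ with
a coordinate $x_{i} \in [0, 1]$ for each bidder $i$.
The rule is \emph{decisive} if the following holds for every bidder $i$, the
other bids being fixed:
if $x_{i} > 0$ under some rounded bid, then $x_{i} = 1$ under every rounded bid
that strongly dominates it.
\end{definition*}

\begin{definition*}[improvement rule, loyal]
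An \emph{improvement rule} maps a vector $y$ with some fractional coordinates
to a vector $y'$ with fewer fractional coordinates.
It is \emph{loyal} if $y'_{i} = y_{i}$ whenever $y_{i} \in \{ 0, 1 \}$.
\end{definition*}

\begin{definition*}[local search algorithm]
A \emph{local search} algorithm is specified by a fractional rule and a loyal
improvement rule.
It computes the fractional solution $x$ and applies the improvement rule
repeatedly until it reaches an integral vector $y$.
It then returns a set $I$ that satisfies
$\{ i : x_{i} = 1 \} \subseteq I \subseteq \{ i : y_{i} = 1 \}$.
\end{definition*}

We stress that the improvement rule and the choice of $I$ may depend on all the
rounded bids in an arbitrary way.

\begin{lemma} \label{lemma:local-search}
A local search algorithm with a decisive fractional rule is monotone.
\end{lemma}
\begin{proof}
Suppose that bidder $i$ wins and then switches to a dominating bid.
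If her rounded bid is unchanged, then so is the outcome.
Otherwise, by \Obs{}~\ref{observation:grid}, her new rounded bid strongly
dominates the old one.
Since she won, we had $y_{i} = 1$, and loyalty implies that $x_{i} > 0$.
As the rule is decisive, $x_{i} = 1$ under the new bid, so she wins again.
\end{proof}

\section{Concatenation of Monotone Algorithms}
\label{section:concatenation}
Our fractional rule needs to know the price scale of each item, and this
information must not be open to manipulation by the bidders it serves.
We obtain it by concatenation, following \cite{ES24}.
The one difference is that our second algorithm may read the bids of the
winners of the first.

\begin{definition*}[concatenation]
Let $\Alg_{1}$ be an algorithm.
Its \emph{outcome} $O$ consists of its winners together with their bids.
For each outcome $O$, let $\Alg_{2}^{O}$ be an algorithm for the remaining
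bidders and the remaining supply.
The \emph{concatenation} $\Alg_{1} \cdot \Alg_{2}$ runs $\Alg_{1}$, then runs
$\Alg_{2}^{O}$ on the bidders that $\Alg_{1}$ rejected, and returns the winners
of both.
\end{definition*}

\begin{lemma} \label{lemma:concatenation}
Suppose that $\Alg_{1}$ is monotone and INPA.
Suppose also that for each outcome $O$, the algorithm $\Alg_{2}^{O}$ is
monotone over the bids that $\Alg_{1}$ rejects.
Then $\Alg_{1} \cdot \Alg_{2}$ is monotone.
\end{lemma}
\begin{proof}
Let bidder $i$ win with $b_{i}$, and let $b'_{i}$ dominate $b_{i}$.
If $\Alg_{1}$ accepts $b'_{i}$, then we are done.
Otherwise, $\Alg_{1}$ rejects $b_{i}$ as well, since it is monotone.
As it is INPA, its outcome under both bids is its outcome $O$ on $b_{-i}$.
Thus, $b_{i}$ wins in $\Alg_{2}^{O}$, and therefore so does $b'_{i}$.
\end{proof}

\section{The Greedy Approach}
\label{section:greedy}
We first prove \Thm{}~\ref{theorem:greedy}, which requires neither the grid nor
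a fractional solution.

\paragraph{The $\GreedyAlg_{\mu}$ Algorithm.}
Fix a rational number $\mu > 1$ with $\mu^{B} > e k$.
Each item $j$ has a price $p_{j}$, initially $1$, and we write
$p(S) = \sum_{j \in S} p_{j}$.
A bidder is \emph{available} if she has not been selected and every item in her
bundle has an unsold copy.
As long as some bidder is available, the algorithm selects the available bidder
$i$ with the largest ratio $v_{i} / p(S_{i})$, breaking ties by index.
It then multiplies $p_{j}$ by $1 + (\mu - 1) B / c_{j}$ for each $j \in S_{i}$.
The output is clearly feasible, and the algorithm is efficient.

\begin{observation} \label{observation:greedy-monotone}
$\GreedyAlg_{\mu}$ is monotone.
\end{observation}
\begin{proof}
Until bidder $i$ is selected, the run coincides with the run without her.
Suppose that she is selected in step $t$, and that she switches to a dominating
bid.
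Either she is now selected before step $t$, or step $t$ starts in the same
state as before.
In the latter case, she is available and her ratio has not decreased, so she is
selected.
\end{proof}

\subsection{Bounding the Approximation Ratio}

\begin{lemma} \label{lemma:greedy}
The approximation ratio of $\GreedyAlg_{\mu}$ is at most
$1 + \frac{B (\mu - 1)}{\ln (\mu^{B} / k) - 1}$.
\end{lemma}
\begin{proof}
Let $I$ be the output, and for $i \in I$, let $\rho_{i}$ be the ratio of bidder
$i$ when she is selected.
Prices only rise and unavailable bidders stay unavailable, so the ratios
$\rho_{i}$ are non-increasing along the run.
For $\theta > 0$, let $p^{\theta}$ be the price vector once all the bidders
with $\rho_{i} \geq \theta$ have been selected, and let
$\Phi(\theta) = \sum_{j} c_{j} (p^{\theta}_{j} - 1)$.
Selecting bidder $i$ increases $\sum_{j} c_{j} p_{j}$ by
$B (\mu - 1) p(S_{i}) = B (\mu - 1) v_{i} / \rho_{i}$.
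Hence,
\begin{equation} \label{equation:greedy-potential}
\int_{0}^{\infty} \Phi(\theta) \, d\theta
\, = \,
\int_{0}^{\infty} B (\mu - 1)
\sum_{i \in I : \rho_{i} \geq \theta} \frac{v_{i}}{\rho_{i}} \, d\theta
\, = \,
B (\mu - 1) \cdot v(I) \, .
\end{equation}

Consider a bidder $i \notin I$ and some $\theta \geq v_{i} / \mu^{B}$.
We argue that $p^{\theta}(S_{i}) \geq v_{i} / \theta$.
If she is available in the state that defines $p^{\theta}$, then another
selection follows, and its ratio is smaller than $\theta$ and at least hers.
Otherwise, some item $j \in S_{i}$ is sold out, and Bernoulli's inequality
gives
\[
p^{\theta}_{j}
\, = \,
\left( 1 + (\mu - 1) B / c_{j} \right)^{c_{j}}
\, \geq \,
\mu^{B}
\, \geq \,
v_{i} / \theta \, .
\]
Since $|S_{i}| \leq k$ and all prices are at least $1$, it follows that
\[
\int_{0}^{\infty} \sum_{j \in S_{i}} (p^{\theta}_{j} - 1) \, d\theta
\, \geq \,
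\int_{v_{i} / \mu^{B}}^{v_{i} / k}
\left( \frac{v_{i}}{\theta} - k \right) d\theta
\, \geq \,
v_{i} \left( \ln (\mu^{B} / k) - 1 \right) \, .
\]
Let $x$ be an optimal solution of the linear relaxation.
Multiply the last inequality by $x_{i}$ and sum over $i \notin I$.
The supply constraints bound the left-hand side by
$\int_{0}^{\infty} \Phi(\theta) \, d\theta$, so
\eqref{equation:greedy-potential} yields
\[
\left( \ln (\mu^{B} / k) - 1 \right) \sum_{i \notin I} v_{i} x_{i}
\, \leq \,
B (\mu - 1) \cdot v(I) \, .
\]
The assertion follows as $\sum_{i \in I} v_{i} x_{i} \leq v(I)$.
\end{proof}

\begin{proof}[Proof of \Thm{}~\ref{theorem:greedy}]
Truthfulness follows from \Obs{}\ \ref{observation:monotone} and
\ref{observation:greedy-monotone}.
For $\mu = \lceil 8 k^{1/B} \rceil$, we have
$\ln (\mu^{B} / k) - 1 \geq 2 B - 1 \geq B$, so the bound of
\Lem{}~\ref{lemma:greedy} is at most $\mu$.
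Now let $\delta = \epsilon / 3$ and $\mu = 1 + \delta$, and suppose that
$1 + \ln k \leq \delta^{2} B$.
Then
\[
\ln (\mu^{B} / k) - 1
\, \geq \,
B (\delta - \delta^{2} / 2) - \delta^{2} B
\, = \,
B \delta (1 - 3 \delta / 2) \, ,
\]
and the bound is at most $1 + 1 / (1 - \epsilon / 2) \leq 2 + \epsilon$.
\end{proof}

\section{Upper Bound for Large Supplies}
\label{section:scheme}
We now prove \Thm{}\ \ref{theorem:public} and \ref{theorem:private} together.
Use the grid of \Sect{}~\ref{section:preliminaries} with
$\gamma = 1 / \lceil 14 / \epsilon \rceil$, let
$\Lambda = \lceil \log_{2} (k / \gamma) \rceil$, and assume that
\begin{equation} \label{equation:supply}
B \, \geq \, \frac{12 \Lambda}{\gamma \eta} \, .
\end{equation}
For a suitable constant $C$, this follows from the hypothesis of
\Thm{}~\ref{theorem:public} when $\eta = \gamma$, and from that of
\Thm{}~\ref{theorem:private} when $\eta = \gamma / (k + 1)$.
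Our algorithm is a concatenation $\SeedAlg \cdot \SearchAlg$, and both parts
read only the rounded bids $(S_{i}, w_{i})$.

\paragraph{The \SeedAlg{} Algorithm.}
Set aside $s_{j} = \lfloor \gamma c_{j} \rfloor$ copies of each item $j$.
By \eqref{equation:supply}, we have $\gamma c_{j} \geq 1$, hence
$s_{j} \geq \gamma c_{j} / 2$.
Scan the bidders in non-increasing order of $w_{i}$, breaking ties by index,
and accept a bidder if every item in her bundle has an unsold copy among those
set aside.

\begin{observation} \label{observation:seed-monotone}
\SeedAlg{} is monotone and INPA.
\end{observation}
\begin{proof}
A rejected bidder changes nothing in the scan.
A dominating bid is scanned no later, when no more copies have been sold, and
it requires no additional item.
\end{proof}

Let $U$ be the total rounded value of the winners of \SeedAlg{}, and let $N$ be
the set of the other bidders.
If all $s_{j}$ copies of item $j$ are sold, then let $\tau_{j}$ be the smallest
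rounded value among their buyers, and otherwise let $\tau_{j} = 0$.
The \emph{scale} of a bundle $S$ is $T(S) = \max_{j \in S} \tau_{j}$.
Notice that $U$, $\tau$, and $T$ are determined by the outcome of \SeedAlg{}.

\begin{observation} \label{observation:seed-scale}
Every bidder $i \in N$ satisfies $w_{i} \leq T(S_{i})$.
Moreover, $\sum_{j} c_{j} \tau_{j} \leq 2 k U / \gamma$.
\end{observation}
\begin{proof}
A rejected bidder finds one of her items sold out to bidders whose rounded
values are at least hers.
Next, $s_{j} \tau_{j}$ is at most the total rounded value of the winners that
hold item $j$.
Each winner holds at most $k$ items, so $\sum_{j} s_{j} \tau_{j} \leq k U$.
\end{proof}

\paragraph{The Fractional Rule.}
An item may be wanted by bidders of very different scales, so no single price
scale fits it.
We therefore split each item into layers.
Let $t_{1} < \cdots < t_{d}$ be the distinct positive numbers among
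$\tau_{1}, \dots, \tau_{m}$, set $t_{0} = 0$, and let
$\Delta_{\ell} = t_{\ell} - t_{\ell - 1}$.
A \emph{resource} is a pair $(j, \ell) \in [m] \times [d]$, and a bundle $S$
uses the resources in
\[
R(S) \, = \, \{ (j, \ell) \, : \, j \in S, \; t_{\ell} \leq T(S) \} \, .
\]
Observe that $S' \subseteq S$ implies $R(S') \subseteq R(S)$, and that
$\sum_{(j, \ell) \in R(S)} \Delta_{\ell} = |S| \cdot T(S)$.
Given $x \in [0, 1]^{N}$, the \emph{load} of a resource $r$ is
$L_{r}(x) = \sum_{i \in N : r \in R(S_{i})} x_{i}$.
The load $L_{j, \ell}(x)$ is non-increasing in $\ell$.
Since $T(S_{i}) \geq w_{i} > 0$ for all $i \in N$, the load $L_{j, 1}(x)$ is
the total amount of item $j$ that $x$ uses.

Define
\[
\sigma = \frac{\gamma^{2}}{2 k^{2}} \, , \qquad
g = 1 + \frac{\eta}{7} \, , \qquad
J = \frac{24 \Lambda}{\eta} \, , \qquad \text{and} \qquad
a_{j} = (1 - 5 \gamma) c_{j} \, .
\]
The number $J$ is an integer, and we shall use the inequalities
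\begin{equation} \label{equation:parameters}
\sigma g^{J} > 1 \, , \qquad
2 g^{3} - 1 < q \, , \qquad \text{and} \qquad
a_{j} + J \leq (1 - 3 \gamma) c_{j} \, .
\end{equation}
The first holds since $\ln g \geq \eta / 8$, so that
$g^{J} \geq e^{3 \Lambda} \geq (k / \gamma)^{3} > 1 / \sigma$.
The second holds since
$g^{3} \leq 1 + (\frac{3}{7} + \frac{3}{49} + \frac{1}{343}) \eta
< 1 + \frac{\eta}{2}$.
The third follows from \eqref{equation:supply}.

Let $\varphi_{j} : \Reals \rightarrow \Reals$ be the convex piecewise linear
function with $\varphi_{j}(0) = 0$ and breakpoints
$a_{j}, a_{j} + 1, \dots, a_{j} + J - 1$, whose slope is $\sigma$ to the left
of $a_{j}$ and is multiplied by $g$ at each breakpoint.
The fractional rule returns a maximizer $x$, chosen by any deterministic
method, of
\begin{equation} \label{equation:program}
F(x)
\, = \,
\sum_{i \in N} w_{i} x_{i}
- \sum_{(j, \ell)} \Delta_{\ell} \cdot \varphi_{j}(L_{j, \ell}(x))
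\qquad \text{over } x \in [0, 1]^{N} \, .
\end{equation}
As $J \leq B < n$ and $1 / \eta \leq B$, this can be written as a linear
program of polynomial size and solved exactly.

The optimality conditions for the concave function $F$ provide, for every
maximizer $x$, a vector $p$ of \emph{supporting prices} with the following
properties, where $P_{i} = \sum_{r \in R(S_{i})} p_{r}$:
\begin{enumerate}
\item[(P1)]
$p_{j, \ell} / \Delta_{\ell}$ is a subgradient of $\varphi_{j}$ at
$L_{j, \ell}(x)$, and in particular, $p_{j, \ell} \geq \sigma \Delta_{\ell} > 0$;
\item[(P2)]
if $x_{i} > 0$, then $w_{i} \geq P_{i}$, and if $x_{i} < 1$, then
$w_{i} \leq P_{i}$.
\end{enumerate}
These prices are used only in the analysis.
Although \eqref{equation:program} has no supply constraints, its maximizers
respect them with room to spare.

\begin{lemma} \label{lemma:load}
$L_{j, 1}(x) \leq (1 - 3 \gamma) c_{j}$ for every item $j$.
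\end{lemma}
\begin{proof}
Assume otherwise, and let $\ell$ be the largest index with
$L_{j, \ell}(x) > (1 - 3 \gamma) c_{j}$.
By the maximality of $\ell$, there is a bidder $i \in N$ with $x_{i} > 0$,
$j \in S_{i}$, and $T(S_{i}) = t_{\ell}$.
For every $\ell' \leq \ell$, the load $L_{j, \ell'}(x)$ exceeds $a_{j} + J$ by
\eqref{equation:parameters}, hence
$p_{j, \ell'} = \sigma g^{J} \Delta_{\ell'} > \Delta_{\ell'}$.
Summing over $\ell' \leq \ell$ gives $P_{i} > t_{\ell} = T(S_{i}) \geq w_{i}$,
which contradicts (P2).
\end{proof}

\paragraph{The Improvement Rule.}
Let $h_{j} = c_{j} - s_{j} \geq (1 - \gamma) c_{j}$ be the number of copies of
item $j$ that were not set aside.
For $y \in [0, 1]^{N}$, $i \in N$, and $j \in S_{i}$, define
\[
Q_{i, j}(y)
\, = \,
(1 + \gamma)^{-h_{j}}
\prod_{i' \in N - \{ i \} : j \in S_{i'}} (1 + \gamma y_{i'})
\qquad \text{and} \qquad
\Psi(y)
\, = \,
\sum_{i \in N} w_{i} y_{i} \Big( 1 - \sum_{j \in S_{i}} Q_{i, j}(y) \Big) \, .
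\]
This is a pessimistic estimator in the sense of Raghavan \cite{Rag88}.
The improvement rule takes the first fractional coordinate of $y$ and sets it
to $0$ or $1$, whichever gives the larger value of $\Psi$, with ties going to
$0$.
The rule is loyal and efficient.
It never decreases $\Psi$, because $\Psi$ is affine in each coordinate
separately.

\paragraph{The \SearchAlg{} Algorithm.}
Starting from the fractional solution $x$, apply the improvement rule until an
integral vector $y$ is reached.
Call item $j$ \emph{overloaded} if more than $h_{j}$ bidders with $y_{i} = 1$
want it.
The algorithm returns
\[
I
\, = \,
\{ i \in N \, : \, x_{i} = 1 \}
\, \cup \,
\{ i \in N \, : \, y_{i} = 1 \text{ and } S_{i} \text{ has no overloaded item} \}
\, .
\]
By loyalty, $y_{i} = 1$ for all $i \in I$, so \SearchAlg{} is a local search
algorithm in the sense of \Sect{}~\ref{section:local-search}.

\begin{observation} \label{observation:feasible}
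The output of $\SeedAlg \cdot \SearchAlg$ is feasible.
\end{observation}
\begin{proof}
It suffices to show that at most $h_{j}$ members of $I$ want item $j$.
This is immediate if $j$ is not overloaded.
If it is, then each such member has $x_{i} = 1$, and by
\Lem{}~\ref{lemma:load}, there are at most $(1 - 3 \gamma) c_{j} \leq h_{j}$ of
them.
\end{proof}

\subsection{Establishing Monotonicity}
\label{section:scheme-monotone}
The following lemma is our substitute for the INPA property.
It states that a bidder can only push the price of her own bundle upwards, and
by less than one grid step.

Fix the outcome of \SeedAlg{} and a bidder $i \in N$.
Let $x$ be a maximizer of \eqref{equation:program} with supporting prices $p$.
Let $x^{0}$ be a maximizer of the same program without bidder $i$, with
supporting prices $p^{0}$.
We write $L_{r}$ and $L^{0}_{r}$ for the respective loads, and
$P^{0}_{i'} = \sum_{r \in R(S_{i'})} p^{0}_{r}$ for every $i' \in N$, including
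$i' = i$.

\begin{lemma} \label{lemma:stability}
(1) If $x_{i} > 0$, then $P_{i} \geq P^{0}_{i}$.
(2) In any case, $P_{i} < q \cdot P^{0}_{i}$.
\end{lemma}
\begin{proof}
For every bidder $i' \in N - \{ i \}$, property (P2) of the two solutions gives
\[
(x_{i'} - x^{0}_{i'}) (w_{i'} - P_{i'}) \, \geq \, 0
\qquad \text{and} \qquad
(x_{i'} - x^{0}_{i'}) (w_{i'} - P^{0}_{i'}) \, \leq \, 0 \, .
\]
Therefore, $(x_{i'} - x^{0}_{i'}) (P_{i'} - P^{0}_{i'}) \leq 0$.
Expanding the loads, we obtain
\begin{equation} \label{equation:stability}
\sum_{r} (p_{r} - p^{0}_{r}) (L_{r} - L^{0}_{r})
\, = \,
x_{i} (P_{i} - P^{0}_{i})
+ \sum_{i' \neq i} (x_{i'} - x^{0}_{i'}) (P_{i'} - P^{0}_{i'})
\, \leq \,
x_{i} (P_{i} - P^{0}_{i}) \, .
\end{equation}
By (P1) and convexity, each term on the left-hand side is non-negative.
This proves (1).

For (2), we argue that every resource $r = (j, \ell)$ satisfies
\begin{equation} \label{equation:stability-term}
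(p_{r} - p^{0}_{r}) (L_{r} - L^{0}_{r})
\, \geq \,
2 (p_{r} - g^{3} p^{0}_{r}) \, .
\end{equation}
If $p_{r} \leq g^{3} p^{0}_{r}$, then the right-hand side is non-positive and we
are done, so suppose that $p_{r} > g^{3} p^{0}_{r}$.
The interval $[L^{0}_{r}, L^{0}_{r} + 2]$ contains at most three breakpoints of
$\varphi_{j}$.
Thus, a subgradient at any point up to $L^{0}_{r} + 2$ is at most $g^{3}$ times
a subgradient at $L^{0}_{r}$.
It follows that $L_{r} > L^{0}_{r} + 2$, which yields
\eqref{equation:stability-term}.

Now apply \eqref{equation:stability-term} to the resources in $R(S_{i})$, and
drop the other terms on the left-hand side of \eqref{equation:stability}.
This gives
\[
2 (P_{i} - g^{3} P^{0}_{i}) \, \leq \, x_{i} (P_{i} - P^{0}_{i}) \, .
\]
If $P_{i} > P^{0}_{i}$, then the right-hand side is at most
$P_{i} - P^{0}_{i}$, hence $P_{i} \leq (2 g^{3} - 1) P^{0}_{i}$.
The same bound is trivial if $P_{i} \leq P^{0}_{i}$.
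Since $R(S_{i}) \neq \emptyset$, we have $P^{0}_{i} > 0$, and (2) follows from
\eqref{equation:parameters}.
\end{proof}

\begin{lemma} \label{lemma:decisive}
For every outcome of \SeedAlg{}, the fractional rule is decisive over the bids
that \SeedAlg{} rejects.
\end{lemma}
\begin{proof}
Fix the other bids and consider two rejected rounded bids $(S, w)$ and
$(S', w')$ of bidder $i$ with $S' \subseteq S$ and $w' \geq q w$.
Let $x$ and $x'$ be the corresponding fractional solutions, and suppose that
$x_{i} > 0$.
The program without bidder $i$ is the same in both cases, so we may use the
same prices $p^{0}$ for both.
By (P2), \Lem{}~\ref{lemma:stability}(1), and $R(S') \subseteq R(S)$,
\[
w
\, \geq \,
\sum_{r \in R(S)} p^{0}_{r}
\, \geq \,
\sum_{r \in R(S')} p^{0}_{r} \, .
\]
Let $P'_{i}$ be the price of $R(S')$ under supporting prices for $x'$.
\Lem{}~\ref{lemma:stability}(2) gives
\[
P'_{i}
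\, < \,
q \sum_{r \in R(S')} p^{0}_{r}
\, \leq \,
q w
\, \leq \,
w' \, ,
\]
so $x'_{i} = 1$ by (P2).
\end{proof}

By \Lem{}\ \ref{lemma:local-search} and \ref{lemma:decisive}, the algorithm
\SearchAlg{} is monotone over the bids that \SeedAlg{} rejects.
Together with \Obs{}~\ref{observation:seed-monotone} and
\Lem{}~\ref{lemma:concatenation}, this has the following consequence.

\begin{corollary} \label{corollary:monotone}
$\SeedAlg \cdot \SearchAlg$ is monotone.
\end{corollary}

\subsection{Bounding the Approximation Ratio}
\label{section:scheme-ratio}
Let $\LP_{N}$ be the optimum of the linear relaxation over the bidders in $N$,
with the rounded values $w_{i}$ and the full supplies $c_{j}$.
We bound the loss of the fractional rule and that of the local search
separately.

\begin{lemma} \label{lemma:fractional-value}
$\sum_{i \in N} w_{i} x_{i} \geq (1 - 5 \gamma) \LP_{N} - \gamma U$.
\end{lemma}
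\begin{proof}
Let $z$ be a solution that attains $\LP_{N}$, scaled by $1 - 5 \gamma$.
Then $L_{j, \ell}(z) \leq a_{j}$ for every resource, so every penalty is in its
initial linear piece.
The total penalty of $z$ is thus
\[
\sigma \sum_{i \in N} z_{i} \, |S_{i}| \, T(S_{i})
\, \leq \,
\sigma k \sum_{i \in N} z_{i} \sum_{j \in S_{i}} \tau_{j}
\, \leq \,
\sigma k \sum_{j} c_{j} \tau_{j}
\, \leq \,
\frac{2 \sigma k^{2} U}{\gamma}
\, = \,
\gamma U \, ,
\]
where the last inequality is \Obs{}~\ref{observation:seed-scale}.
The penalty of $x$ is non-negative, hence
$\sum_{i \in N} w_{i} x_{i} \geq F(x) \geq F(z)
\geq (1 - 5 \gamma) \LP_{N} - \gamma U$.
\end{proof}

\begin{lemma} \label{lemma:integral-value}
$\sum_{i \in I} w_{i} \geq (1 - \gamma) \sum_{i \in N} w_{i} x_{i}$.
\end{lemma}
\begin{proof}
Consider the term of bidder $i$ in $\Psi(y)$, where $y$ is the final integral
vector.
This term is at most $w_{i}$, and it is $0$ if $y_{i} = 0$.
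If $y_{i} = 1$ and $i \notin I$, then some item $j \in S_{i}$ is wanted by at
least $h_{j}$ other bidders $i'$ with $y_{i'} = 1$.
In that case, $Q_{i, j}(y) \geq 1$ and the term is non-positive.
Therefore, $\sum_{i \in I} w_{i} \geq \Psi(y) \geq \Psi(x)$.

It remains to bound $\Psi(x)$.
By \Lem{}~\ref{lemma:load} and $\ln (1 + \gamma) \geq \gamma (1 - \gamma / 2)$,
\[
\ln Q_{i, j}(x)
\, \leq \,
\gamma (1 - 3 \gamma) c_{j} - \gamma (1 - \gamma / 2) (1 - \gamma) c_{j}
\, \leq \,
-\gamma^{2} c_{j}
\, \leq \,
-\Lambda \, ,
\]
where the last step uses \eqref{equation:supply} and $\eta \leq \gamma$.
Thus, $Q_{i, j}(x) \leq \gamma / k$.
Since $|S_{i}| \leq k$, we conclude that
$\Psi(x) \geq (1 - \gamma) \sum_{i \in N} w_{i} x_{i}$.
\end{proof}

\begin{proof}[Proof of \Thm{}\ \ref{theorem:public} and \ref{theorem:private}]
The algorithm $\SeedAlg \cdot \SearchAlg$ is efficient, and its output is
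feasible by \Obs{}~\ref{observation:feasible}.
By Corollary~\ref{corollary:monotone} and \Obs{}~\ref{observation:monotone}, it
yields a truthful mechanism, whose payments are computed in
Appendix~\ref{appendix:payments}.
By \Lem{}\ \ref{lemma:fractional-value} and \ref{lemma:integral-value}, the
total rounded value of its winners is at least
\[
U + (1 - \gamma) \left( (1 - 5 \gamma) \LP_{N} - \gamma U \right)
\, \geq \,
(1 - 6 \gamma) (U + \LP_{N})
\, \geq \,
(1 - 6 \gamma) \LP(w) \, .
\]
By \Obs{}~\ref{observation:grid}, their welfare is therefore at least
$(1 - 6 \gamma) e^{-\gamma} \LP(v) \geq (1 - 7 \gamma) \LP(v)$.
Finally, $1 - 7 \gamma \geq 1 - \epsilon / 2 \geq 1 / (1 + \epsilon)$.
\end{proof}

\section{Lower Bound for the Linear Relaxation}
\label{section:gap}
The following example bounds the integrality gap from below.
It applies to every algorithm that is measured against $\LP(v)$, truthful or
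not, and it is not a computational hardness result.

\begin{proof}[Proof of \Prop{}~\ref{proposition:gap}]
Let $n$ be the largest integer with $\binom{n - 1}{B} \leq k$, and note that
$n \geq B + 1$.
Take $n$ bidders of value $1$.
For each set of $B + 1$ bidders, create an item of supply $B$ that is wanted by
exactly these bidders.
Each bundle has size $\binom{n - 1}{B} \leq k$, and a feasible set contains at
most $B$ bidders.
On the other hand, $x_{i} = B / (B + 1)$ satisfies all supply constraints, so
the gap is at least $n / (B + 1)$.
The choice of $n$ gives $k < \binom{n}{B} \leq (e n / B)^{B}$.
Hence, $n > B k^{1/B} / e$, and the gap exceeds $k^{1/B} / (2 e)$.
\end{proof}

\section{Additional Related Work}
\label{section:related-work}

\subsection*{Truthful Mechanisms for Packing}
The study of monotone algorithms for single-minded bidders began with Lehmann
et al.\ \cite{LOS02}.
Mu'alem and Nisan \cite{MN08} gave tools for combining such algorithms, and
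Chekuri and Gamzu \cite{CG09} used \emph{loser-independence}, essentially the
INPA property, to compose them.
The term loyalty and the notion of concatenation that we build on are taken from
\cite{ES24}.
There, the search starts from the empty solution and protects every agent that
it has ever served.
Here, it starts from a fractional optimum and protects only the fully served
bidders.

The closest deterministic results are those of \cite{BKV05, AGG07}, whose
exponential prices go back to \cite{AAP93, GK98}.
Their algorithms stop once the weighted sum of all $m$ prices crosses a
threshold, which is the source of the dependence on $m$.
They also handle unsplittable flow, which we do not treat.
For bidders with general valuations, Bartal, Gonen, and Nisan \cite{BGN03} gave
deterministic posted price mechanisms, and Krysta and V\"{o}cking \cite{KV12}
gave randomized online ones.
The ratios in both papers grow with $m$.
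The reduction of Lavi and Swamy \cite{LS05} also covers such bidders, with
truthfulness in expectation.

Two of our ingredients have precedents in other contexts.
Rounding bids to a geometric grid is used to obtain monotone scheduling
algorithms in \cite{AAS07}.
The insensitivity of prices to a single participant is the basis of the jointly
private allocation algorithms of Hsu, Huang, Roth, and Wu \cite{HHRW16}, which
are randomized and approximately truthful.
We are not aware of an earlier use of the two together to make an arbitrary
rounding exactly monotone.

\subsection*{Packing without Incentives}
Randomized rounding for packing programs is due to Raghavan and Thompson
\cite{RT87}, and its derandomization to Raghavan \cite{Rag88}.
Guarantees that depend only on the column sparsity $k$ appear in
\cite{Sri99, BKNS12}, and our treatment of overloaded items is an alteration
step in the style of the latter paper.
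For $B = 1$, the problem is weighted $k$-set packing, for which a stronger
relaxation was recently used to obtain a ratio of about $k / 4$ \cite{SP26}.
We make no attempt to optimize constant factors of this kind, and for $B = 1$
our results do not improve on the greedy ratio $k$.

\appendix

\section{Computing the Payments}
\label{appendix:payments}
We show that the critical value of a bidder $i$ for a bundle $S$ can be
computed exactly in polynomial time.

\subsection*{The $\GreedyAlg_{\mu}$ Algorithm}
Run the algorithm without bidder $i$.
If every item of $S$ has an unsold copy at the end, then she wins with any
value, and her critical value is $0$.
Otherwise, consider the steps that begin with an unsold copy of every item of
$S$.
For each such step, multiply the current price $p(S)$ by the ratio of the
bidder selected in that step.
Bidder $i$ wins if her value exceeds one of these products and loses if it is
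below all of them, so her critical value is their minimum.

\subsection*{The $\SeedAlg \cdot \SearchAlg$ Algorithm}
Run \SeedAlg{} without bidder $i$, and let $T = T(S)$ be the resulting scale of
her bundle.
If her rounded value $w$ exceeds $T$, then she is scanned before any of her
items is sold out, and \SeedAlg{} accepts her.
In particular, her critical value is $0$ if $T = 0$.
If $w < \sigma T$, then \SeedAlg{} rejects her, and its outcome is the same as
without her.
In that case, (P1) gives $P_{i} \geq \sigma |S| T > w$, so $x_{i} = 0$ and she
loses.
The outcome depends on her value only through $w$, and the interval
$[\sigma T, q T]$ contains $O(J)$ powers of $q$.
Running the algorithm on each of them finds the smallest winning rounded value.
Her critical value is the smallest value that is rounded to it.

\end{document}
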